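\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathrm{Mat}}
\newcommand{\Sg}{\mathcal{S}\mathrm{Gr}}
\newcommand{\ho}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\irr}{\mathfrak{Irr}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\brt}{\mathbin{\overline{\rtimes}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fT}{\mathfrak{T}_n^m}

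\title{A short computation of the spectra of $\M_{n,m}$\\ and of the symplectic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the space of $n\times m$ matrices or the symplectic Grassmannian over a non-archimedean local field. Droschl showed that $X$ is multiplicity-free and has the lifting property, and he determined its spectrum. We give a simpler proof of this theorem, which treats both spaces at once. Every irreducible representation of the smaller group embeds into an induced representation whose lift to the larger group can be computed exactly, and all three assertions are read off from this lift. The proof needs no induction on the rank, no intertwining operators and no zeta integrals.
\end{abstract}

\section{Introduction}
Let $G$ be a reductive group over a non-archimedean local field $\Ff$ and $X$ a spherical $G$-variety, both identified with their $\Ff$-points. Given an equivariant complex line bundle on $X$, write $S(Y)$ for its locally constant, compactly supported sections over a locally closed subset $Y$. A basic problem of the relative Langlands program, \emph{cf.} \cite{SV17}, is to find the \emph{spectrum} of $X$, that is, the set of irreducible quotients $\Pi$ of $S(X)$. One calls $X$ \emph{multiplicity-free} if $\dim\ho_G(S(X),\Pi)\le 1$ for all irreducible $\Pi$. Following \cite{Dro25b}, $X$ has the \emph{lifting property} for $\Pi$ if, whenever $\Pi$ is a quotient of $S(Y)$ for an orbit $Y$, every morphism $S(X)\to\Pi$ kills the sections supported on the union of the orbits $Y'\neq Y$ with $Y\subseteq\overline{Y'}$.

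We fix $n\le m$, put $d=m-n$ and consider two cases, in which $G=G_n\times G_m$.
\begin{itemize}
\item The \emph{linear case}. Here $G_k=\gl_k$, $X=\M_{n,m}$, and $((g,h)\phi)(x)=\phi(g^{-1}xh)$.
\item The \emph{symplectic case}. Here $\mathrm{char}\,\Ff\ne2$ and $G_k=\Sp_k$ is the symplectic group of rank $k$. The space $X=\Sg_{n,m}$ consists of the Lagrangians of $\Ff^{2n}\oplus\Ff^{2m}$, where the form on the second summand is negated. We fix a unitary character $\mu$ of $\Ff^\times$, and $S(X)$ is the normalized induction of $\mu\circ\det$ from the Siegel parabolic to $\Sp_{n+m}$.
\end{itemize}
We write $\nu_k=|\det|$ on $\gl_k$, and view characters of $\Ff^\times$ as characters of $\gl_k$ through the determinant. Normalized parabolic induction is denoted by $\times$ and $\rtimes$, and the socle by $\soc$.

Let $\pi\in\irr(G_n)$ be an irreducible representation. In the linear case, take $r$ minimal such that $\pi\hra\nu_{n-r}^{r/2}\times\tau$ for some irreducible $\tau$, and set
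\[\fT(\pi)=\soc\big(\nu_r^{d/2}\tau^\vee\times\nu_{m-r}^{-r/2}\big).\]
In the symplectic case, take $r$ maximal such that $\pi\hra\mu^{-1}\nu_r^{-(d+r)/2}\rtimes\tau$ for some irreducible $\tau$, and set
\[\fT(\pi)=\soc\big(\mu^{-1}\nu_{d+r}^{-r/2}\rtimes\tau^\vee\big).\]
We prove the main theorem of \cite{Dro25b}, in the form given in \S5.3 there.

\begin{theorem}\label{T:main}
In both cases $X$ is multiplicity-free and has the lifting property for all irreducible representations. Its spectrum is
\[\{\pi\otimes\pi':\ \pi\in\irr(G_n),\ \pi'\subseteq\fT(\pi)\text{ irreducible}\}.\]
The representation $\tau$ is determined by $\pi$. The representation $\fT(\pi)$ is irreducible, except that in the symplectic case with $\mu^2=1$ it may be a sum of two non-isomorphic irreducible representations.
\end{theorem}

Let us explain the proof. Up to a twist, consider the left exact functor $D=\ho_{G_n}(S(X),-)^\infty$, where $\infty$ denotes $G_m$-smooth vectors. The theorem is a statement about the socle of $D(\pi)$. Each boundary orbit of $X$ singles out a character $\zeta_i$ of some $\gl_i$. We embed $\pi$ into $\sigma\rtimes\pi_0$, where $\pi_0$ is irreducible and $\sigma$ is a product of such characters of the largest possible degree. The central point is that the lift of this induced representation is given by the formula
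\begin{equation}\label{E:key}
D(\sigma\rtimes\pi_0)\cong\sigma\times\chi\rtimes\pi_0,
\end{equation}
for a fixed character $\chi$ of $\gl_d$. A single component of the Jacquet module detects all irreducible subrepresentations of the right-hand side. It shows that the socle is contained in $D(\pi)$, identifies it with the dual of $\fT(\pi)$, and bounds the support of its elements. Multiplicity one is then a property of $\chi\rtimes\pi_0$.

The proof in \cite{Dro25b} first treats each orbit by induction on $\rho$-derivatives. It deduces the lifting property from the Local Structure Theorem and Luna--Vust theory. In the symplectic case it then constructs the required morphisms by the doubling method and a study of the images of intertwining operators. Formula \eqref{E:key} replaces all three steps. In particular, since it is an isomorphism and not only an upper bound, existence requires no analytic continuation. The results we take from the literature are the classical ones recalled in Section~\ref{S:prel}, together with the list of orbits of $X$.

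Several ingredients have been used before. In the linear case, multiplicity one and the uniqueness of $\pi'$ are Howe duality in type II, due to M\'inguez \cite{Min08}. In the symplectic case the equal rank problem goes back to Kudla and Rallis \cite{KR05} and was settled in \cite{Dro25a}, and lifts of almost tempered representations were studied by Atobe \cite{Ato20}. Embedding $D(\pi)$ into an induced representation is the method of \cite{Min08} and \cite{GT16}. There, as in the recent refinement \cite{Wu26}, one removes the powers of one cuspidal representation at a time. Discarding strata by the vanishing of $\Ext$-groups, and the use of the Fourier transform, follow \cite{APS17} and \cite{CLLTZ25}. From \cite{Dro25b} we borrow the open set of Section~\ref{S:local}, the counting argument of Proposition~\ref{P:socle}, and the device of splitting off segments with a common end, which is attributed there to Lapid and M\'inguez. We prove what we need of each. The metaplectic and inner form variants in \cite{Dro25b}, and its application to $L$-functions, are not discussed here.

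\section{Preliminaries}\label{S:prel}
Representations are smooth and complex, but need not be admissible. A representation of $\gl_p$ has \emph{degree} $p$. Let $W_k$ be the standard representation of $G_k$. For $p\le k$ let $L_p\subseteq W_k$ be the standard subspace of dimension $p$, isotropic in the symplectic case, and let $P_p$ be its stabilizer. The Levi factor is $\gl_p\times G_{k-p}$. The modular character $\delta_{P_p}$ is $\nu_p^{k-p}\otimes\nu_{k-p}^{-p}$ in the linear case and $\nu_p^{2k-p+1}\otimes1$ in the symplectic case.

In both cases we write $r_p$ for the normalized Jacquet functor of $P_p$, with $r_p=0$ if $p>k$. We write $\alpha\rtimes V$ and $\alpha\brt V$ for normalized induction from $P_p$ and from its opposite $\overline{P_p}$. Let $\alpha^\cc$ be the twist of $\alpha$ by $g\mapsto{}^tg^{-1}$. Then $\alpha\brt V$ is $V\times\alpha$ in the linear case and $\alpha^\cc\rtimes V$ in the symplectic case.

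These functors are exact and preserve finite length. The functor $\Ind_P$ has left adjoint $r_P$ (Frobenius reciprocity) and right adjoint $r_{\overline P}$ (Bernstein reciprocity), so the adjunctions extend to $\Ext$-groups. The Bernstein centre separates cuspidal supports. In particular, a finite length representation of a Levi subgroup $\gl_p\times H$ is a direct sum of components indexed by the cuspidal supports of $\gl_p$. See \cite[Chapter VI]{Ren10} for all of this.

\begin{lemma}\label{L:ext}
Let $P$ be a parabolic subgroup of a reductive group, with Levi factor $\gl_t\times H$. Let $A$ be a representation of $\gl_t\times H$ on which $\gl_t$ acts by a character $\eta$. If $B$ has finite length and the component of $r_{\overline P}(B)$ at the cuspidal support of $\eta$ is zero, then $\Ext^i(\Ind_P A,B)=0$ for all $i\geq0$.
\end{lemma}
\begin{proof}
The group in question is $\Ext^i(A,r_{\overline P}(B))$. Some element of the Bernstein centre of $\gl_t$ acts by $1$ on $A$ and by $0$ on each composition factor of $r_{\overline P}(B)$. A power of it acts on the $\Ext$-group both by $1$ and by $0$.
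\end{proof}

We will also use the following remark without comment. If $T$ is a left exact functor, $V$ has finite length and an irreducible $\Pi$ embeds into $T(V)$, then $\Pi$ embeds into $T(\rho)$ for some composition factor $\rho$ of $V$.

\subsection{Segments}
Put $\kappa=|\cdot|^{(n-1)/2}$ in the linear case and $\kappa=\mu^{-1}|\cdot|^{-(d+1)/2}$ in the symplectic case. For integers $a\le b+1$ let $[a,b]$ be the character $\kappa\nu^{(a+b)/2}$ of $\gl_{b-a+1}$, and put $[t]=[t,t]$. The cuspidal support of $[a,b]$ is $[a]+\dots+[b]$. We have $r_p([a,b])=[a,a+p-1]\otimes[a+p,b]$, and so $[a,b]\hra[a,a+p-1]\times[a+p,b]$. The characters that matter are
\[\zeta_i=[1-i,0],\qquad\chi=[1,d],\qquad\zeta_i^+=[1-i,d]\hra\zeta_i\times\chi.\]
In the symplectic case, comparing absolute values shows that
\begin{equation}\label{E:sep}
[t]^{-1}\ne[t']\qquad\text{for all }t\le d\text{ and }t'\le0.
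\end{equation}
We need two facts from \cite[Theorems 4.2 and 6.1]{Zel80}.
\begin{enumerate}
\item[(Z1)] A product of characters $[a_i,b_i]$ whose intervals are pairwise nested is irreducible and does not depend on the order of the factors.
\item[(Z2)] An irreducible representation whose cuspidal support consists of characters $[t]$ embeds into a product $[a_1,b_1]\times\dots\times[a_k,b_k]$ with $a_i\le b_i$ and $b_1\ge\dots\ge b_k$.
\end{enumerate}

\subsection{Duality}
For irreducible representations of $\gl_k$ one has $\alpha^\cc\cong\alpha^\vee$, see \cite[\S7]{BZ76}. For $\Sp_k$, conjugation by a similitude with multiplier $-1$ sends each irreducible representation to its contragredient, see \cite[Chapter 4, II.1]{MVW87}. This similitude can be chosen to normalize $P_p$ and centralize $\gl_p$. Composing these twists with the contragredient gives an anti-equivalence on representations of finite length. It fixes the irreducible ones, and it sends $\alpha\rtimes\pi$ to $\alpha\brt\pi$ when $\alpha$ and $\pi$ are irreducible. Hence, for irreducible $\alpha$, $\pi$ and $\Pi$,
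\begin{equation}\label{E:dual}
\dim\ho(\Pi,\alpha\rtimes\pi)=\dim\ho(\alpha\brt\pi,\Pi).
\end{equation}
Taking contragredients, we obtain
\begin{equation}\label{E:socdual}
\soc(\alpha\rtimes\pi)^\vee\cong\begin{cases}\soc(\pi^\vee\times\alpha^\vee)&\text{in the linear case,}\\ \soc(\alpha\rtimes\pi^\vee)&\text{in the symplectic case.}\end{cases}
\end{equation}

\subsection{The Geometric Lemma}
An induced representation is a space of sections over a flag variety. Its Jacquet module $r_p$ is filtered by the Jacquet modules of the compactly supported sections over the $P_p$-orbits. We call these subquotients its \emph{pieces}. They are computed in \cite[2.12 and 5.2]{BZ77}, see also \cite[\S5]{Tad95}.

Let $\alpha$ have degree $k$. The pieces of $r_p(\alpha\rtimes V)$ and of $r_p(\alpha\brt V)$ are indexed by the decompositions $k=k_1+k_2+k_3$ with $k_1+k_3\le p$, where $k_3=0$ in the linear case. Write $\alpha_1\otimes\alpha_2\otimes\alpha_3$ for the Jacquet module of $\alpha$ of type $(k_1,k_2,k_3)$, and $V_1\otimes V_2$ for $r_{p-k_1-k_3}(V)$. This notation only labels the actions of the factors of the Levi subgroup; the modules need not be tensor products. The pieces are
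\begin{align}
(\alpha_1\times V_1\times\alpha_3^\cc)\otimes(\alpha_2\rtimes V_2)&\qquad\text{for }r_p(\alpha\rtimes V),\label{E:geo}\\
(\alpha_3^\cc\times V_1\times\alpha_1)\otimes(\alpha_2\brt V_2)&\qquad\text{for }r_p(\alpha\brt V).\label{E:geoop}
\end{align}
In \eqref{E:geoop} the flag variety consists of the subspaces $C$ of codimension $k$, coisotropic in the symplectic case. The condition $k_2=k_3=0$ says that $C+L_p$ is the whole space.

Similarly, for a product $\beta_1\times\dots\times\beta_l$ of representations of general linear groups, the orbit of a flag $(R_i)$ is given by the numbers $p_i=\dim(L_p\cap R_i)/(L_p\cap R_{i-1})$. Its piece is the product of the first factors of the $r_{p_i}(\beta_i)$, tensored with the product of the second factors, both taken in the given order.

\section{Representation theoretical results}
\subsection{Reduced representations}
Call an irreducible representation of $\gl_p$ \emph{low} if its cuspidal support consists of characters $[t]$ with $t\le0$. Call a finite length representation $\Sigma$ of $G_k$ \emph{reduced} if no $r_p(\Sigma)$ has a composition factor $\xi\otimes\rho$ in which $\xi$ is low and has $[0]$ in its cuspidal support. Subquotients of reduced representations are reduced.

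Let $\cZ$ be the set of products of characters $\zeta_i$ with $i\ge1$, including the empty product. By (Z1) each $\sigma\in\cZ$ is irreducible, and its cuspidal support determines its factors.

\begin{lemma}\label{L:split}
Every $\pi\in\irr(G_n)$ embeds into $\sigma\rtimes\pi_0$ for some $\sigma\in\cZ$ and some irreducible, reduced $\pi_0$. If $\pi_0$ is reduced, then so is $\chi\rtimes\pi_0$.
\end{lemma}
\begin{proof}
Choose $\pi\hra\sigma\rtimes\pi_0$ with $\pi_0$ irreducible and $\sigma\in\cZ$ of maximal degree. Suppose that $\pi_0$ is not reduced. By the decomposition according to cuspidal support, some $r_p(\pi_0)$ has an irreducible \emph{quotient} $\xi\otimes\rho$ in which $\xi$ is low and has $[0]$ in its support. Thus $\pi_0\hra\xi\rtimes\rho$. In the embedding (Z2) of $\xi$ we have $b_1=0$. Hence $\pi_0\hra\zeta_i\rtimes\rho'$ for some $i\geq1$ and some irreducible $\rho'$, contradicting maximality.

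For the second claim, apply \eqref{E:geo} to $\chi\rtimes\pi_0$. A composition factor $\xi\otimes\rho$ with $\xi$ low forces $k_1=0$, and also $k_3=0$ by \eqref{E:sep}. So $\xi$ comes from a Jacquet module of $\pi_0$.
\end{proof}

For $\sigma\in\cZ$ of degree $e$, let $J_\sigma(V)$ be the component of $r_e(V)$ at the cuspidal support of $\sigma$. This is an exact functor on representations of finite length.

\begin{lemma}\label{L:J}
Let $\sigma\in\cZ$ and let $\Sigma$ be reduced.
\begin{enumerate}
\item $J_\sigma(\sigma\rtimes\Sigma)\cong\sigma\otimes\Sigma$.
\item Let $\Pi\subseteq\sigma\rtimes\Sigma$ be irreducible. Then $J_\sigma(\Pi)$ is irreducible. If also $\Pi\hra\sigma'\rtimes\Sigma'$ with $\sigma'\in\cZ$ and $\Sigma'$ reduced, then $\sigma'\cong\sigma$.
\item If $V\subseteq\sigma\rtimes\Sigma$ and $\sigma\otimes\Sigma$ is a subquotient of $J_\sigma(V)$, then $V$ contains $\soc(\sigma\rtimes\Sigma)$.
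\item If $\soc(\Sigma)$ is multiplicity-free of length $l$, then $\soc(\sigma\rtimes\Sigma)$ is multiplicity-free of length at most $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ have $k$ factors and degree $e$. Let $\xi\otimes\rho$, with $\xi$ low, be a composition factor of a piece $(\sigma_1\times\Sigma_1\times\sigma_3^\cc)\otimes(\sigma_2\rtimes\Sigma_2)$ of $r_p(\sigma\rtimes\Sigma)$. Then $k_3=0$ by \eqref{E:sep}. Since $\Sigma$ is reduced, $\Sigma_1$ contributes no $[0]$ to the support of $\xi$. The contribution of $\sigma_1$ consists of an initial interval of each factor $[1-i,0]$ of $\sigma$. Therefore
\begin{quote}
$(*)$\quad $[0]$ occurs at most $k$ times in the support of $\xi$. If it occurs $k$ times, then $k_1=e$, and the support of $\xi$ contains that of $\sigma$.
\end{quote}
For $p=e$ the piece with $k_1=e$ is $\sigma\otimes\Sigma$. This proves (1).

In (2), $J_\sigma(\Pi)\ne0$ by Frobenius reciprocity. Moreover $\Pi\hra\sigma\rtimes\rho$ for a composition factor $\rho$ of $\Sigma$, so $J_\sigma(\Pi)\cong\sigma\otimes\rho$ by (1). For the second assertion, apply $(*)$ to $\xi=\sigma'$, and then exchange the roles of $\sigma$ and $\sigma'$. We find that they have the same number of factors, and then that they have the same support.

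In (3), comparing lengths shows that $J_\sigma$ kills $(\sigma\rtimes\Sigma)/V$. By (2), no irreducible subrepresentation of $\sigma\rtimes\Sigma$ embeds into this quotient.

Finally, $J_\sigma$ sends the irreducible summands of $\soc(\sigma\rtimes\Sigma)$ to independent irreducible subrepresentations of $\sigma\otimes\Sigma$, and isomorphic summands to isomorphic ones. This gives (4).
\end{proof}

\subsection{The socle of \texorpdfstring{$\chi\rtimes\pi$}{the induced representation}}
This subsection serves only to bound the multiplicities and the length of $\fT(\pi)$. For a character $\eta$ of $\gl_p$, let $E_\eta(V)=(\eta^{-1}\otimes r_p(V))_{\gl_p}$ be the space of $\eta$-coinvariants of $r_p(V)$. The functor $E_\eta$ is right exact, and $\ho(V,\eta\rtimes V')=\ho(E_\eta(V),V')$.

For a standard parabolic subgroup $P$ of $\gl_d$ with first block $\gl_t$, Bernstein reciprocity gives $\ho(\Ind_PA,\chi)=\ho(A,\chi\delta_P^{1/2})$. This yields the following rule.
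\begin{enumerate}
\item[(R)] If $\Ind_PA$ has non-zero $\chi$-coinvariants, then $A$ has non-zero $[d-t+1,d]$-coinvariants for the first block $\gl_t$.
\end{enumerate}
The next lemma is close to a lemma in \cite[\S3.3]{Dro25b}, and to the full faithfulness theorem of \cite{Cha22}.

\begin{lemma}\label{L:cancel}
Let $d,k\ge1$, and let $\beta$ be a finite length representation of a general linear group with $E_\chi(\beta)=0$. Then $E_\chi(\chi^{\times k}\times\beta)\cong\chi^{\times(k-1)}\times\beta$.
\end{lemma}
\begin{proof}
Put $\gamma=\chi^{\times(k-1)}\times\beta$ and $L=L_d$. Realize $\chi^{\times k}\times\beta$ on the variety of flags $0=R_0\subset\dots\subset R_k$ with $\dim R_i=id$. For a locally closed, $P_d$-stable set $Y$ of flags, let $E(Y)$ denote the $\chi$-coinvariants of the Jacquet module of the compactly supported sections over $Y$.

The piece of an orbit has $\gl_d$-factor $[1,p_1]\times\dots\times[1,p_k]\times\beta_1$, where $\beta_1$ comes from a Jacquet module of $\beta$. By (R) and the hypothesis on $\beta$, $E$ vanishes on all orbits other than
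\[O_i=\{L\cap R_{i-1}=0,\ L\subseteq R_i\},\qquad1\le i\le k,\]
and $E(O_i)\cong\gamma$.

Consider first $A=E_\chi(\chi\times\chi)$. By what we have just seen, $\chi^{-1}\otimes A$ is a finite-dimensional unipotent representation of $\gl_d$, so it is trivial on compact subgroups. It is trivial on the centre too, since a scalar $z\in\gl_{2d}$ acts on $\chi\times\chi$ by $\chi(z1_d)^2$. These subgroups generate a subgroup of finite index, so $A$ is a multiple of $\chi$. Since $\ho(A,\chi)=\mathrm{End}(\chi\times\chi)=\C$ by (Z1), we get $A\cong\chi$.

In general, let $Z_i$ be the closed set $\{L\subseteq R_i\}$. Then $E_\chi(\chi^{\times k}\times\beta)=E(Z_k)$ and $E(Z_1)\cong\gamma$. For $i\geq2$, the orbit $O_i$ is open in $Z_i$, and the kernel of $E(Z_i)\sra E(Z_{i-1})$ is the image of $E(O_i)$. It remains to show that this image is zero.

The set $Y=\{L\cap R_{i-2}=0,\ L\subseteq R_i\}$ is open in $Z_i$. It contains $O_i$ as an open subset and $O_{i-1}$ as a closed subset. It is also the preimage of a single orbit under the map which forgets $R_{i-1}$, whence
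\[E(Y)\cong\chi^{\times(i-2)}\times E_\chi(\chi\times\chi)\times\chi^{\times(k-i)}\times\beta\cong\gamma.\]
The restriction map $E(Y)\sra E(O_{i-1})$ is therefore bijective, by comparing lengths. So $E(O_i)\to E(Y)$ is zero, and hence so is $E(O_i)\to E(Z_i)$.
\end{proof}

Put $\epsilon=2$ in the symplectic case with $\mu^2=1$, and $\epsilon=1$ otherwise.

\begin{prop}\label{P:socle}
For irreducible $\pi$, the socle of $\chi\rtimes\pi$ is multiplicity-free of length at most $\epsilon$.
\end{prop}
\begin{proof}
We may assume $d\geq1$. Choose $\pi\hra\gamma\rtimes\rho$, where $\rho$ is irreducible and $\gamma$ is a product of characters $[s,d]$, $1\le s\le d$, of maximal degree. Then $E_{[s,d]}(\rho)=0$ for $1\le s\le d$. Put $V=\gamma\brt\rho$ and $c=\dim\ho(V,\pi)$. By \eqref{E:dual} we have $c\geq1$. Using (Z1), write $\alpha=\chi\times\gamma\cong\chi^{\times k}\times\beta$, where $[1]$ is not in the support of $\beta$. Then $\chi\brt V\cong\alpha\brt\rho$. We compute the $\chi$-coinvariants of the pieces
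\[(\alpha_3^\cc\times\rho_1\times\alpha_1)\otimes(\alpha_2\brt\rho_2)\]
of $r_d(\alpha\brt\rho)$.

Suppose $k_3=0$. By (R) and the choice of $\rho$, the coinvariants vanish unless $\rho_1$ has degree $0$. In that case they are $E_\chi(\alpha)\brt\rho$, which is $V$ by Lemma~\ref{L:cancel}.

Suppose $k_3>0$, so that we are in the symplectic case. All factors of $\alpha$ end in $[d]$. Hence every composition factor of $\alpha_3^\cc$ has $[d]^{-1}=\mu^2[1]$ in its support. By (R) and the unitarity of $\mu$, the coinvariants vanish unless $\mu^2=1$ and $k_3=d$. In that case they are $E_\chi(\alpha^\cc)\rtimes\rho$. Now $\alpha^\cc\cong\chi^{\times k}\times\beta^\vee$, and $[d]$ is not in the support of $\beta^\vee$. By Lemma~\ref{L:cancel}, the coinvariants are $\gamma^\vee\rtimes\rho\cong V$.

It follows that $\dim\ho(\chi\brt V,\chi\rtimes\pi)\le\epsilon c$. Since $V\sra\pi^{\oplus c}$, we conclude that
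\[\dim\ho(\chi\brt\pi,\chi\rtimes\pi)\le\epsilon.\]
By \eqref{E:dual}, $\soc(\chi\rtimes\pi)$ is a quotient of $\chi\brt\pi$. Its endomorphism algebra therefore has dimension at most $\epsilon\le2$, and the claim follows.
\end{proof}

\section{The two spherical varieties}
We identify a matrix $x\colon W_m\to W_n$ with its graph. In both cases, the points of $X$ are then subspaces $U\subseteq W_n\oplus W_m$. Let $C(U)$ be the projection of $U$ to $W_n$, and call its codimension the \emph{corank} of $U$. In the symplectic case $C(U)=(U\cap W_n)^\perp$. The orbits are the sets $X_i$ of points of corank $i$, for $0\le i\le n$, and $\overline{X_i}=\bigcup_{i'\geq i}X_{i'}$; for the symplectic case see \cite{KR05}, \cite{Ato20}. We write $X_{<j}$ for the open set $\bigcup_{i<j}X_i$.

In the linear case put $\omega(Y)=\nu_m^{-d/2}\otimes S(Y)$, $\lambda=1$ and $\lambda'=|\cdot|^{-d/2}$. In the symplectic case put $\omega(Y)=S(Y)$ and $\lambda=\lambda'=\mu|\cdot|^{(n+m+1)/2}$. In the latter case a section is a function $f(U,v)$ of $U$ and of a non-zero $v\in\det U$, with $f(U,tv)=\lambda(t)^{-1}f(U,v)$, and the group acts by translation. In both cases the formulas for the modular characters give
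\begin{equation}\label{E:char}
\lambda^{-1}\delta_{P_i}^{1/2}=\zeta_i\ \text{ on }\gl_i\subseteq G_n,\qquad\lambda'\delta_{P_{i+d}}^{-1/2}=(\zeta_i^+)^{-1}\ \text{ on }\gl_{i+d}\subseteq G_m.
\end{equation}

\begin{lemma}\label{L:orbit}
As a representation of $G_n$, $\omega(X_i)\cong\zeta_i\brt V$ for some representation $V$ of $G_{n-i}$.
\end{lemma}
\begin{proof}
The map $U\mapsto C(U)$ is an equivariant map $X_i\to G_n/\overline{P_i}$. So $\omega(X_i)$ is induced, without normalization, from the sections over the fibre above the base point. The unipotent radical of $\overline{P_i}$ and the factor $\gl_i$ fix every $U$ in this fibre. Indeed, in the linear case they act trivially on $C(U)$, and in the symplectic case they act trivially on $C(U)/(U\cap W_n)$. In the symplectic case $g\in\gl_i$ acts on $U\cap W_n$, and hence on $U$, with determinant $\det(g)^{-1}$. Thus in both cases the radical acts trivially on these sections, and $\gl_i$ acts by $\lambda^{-1}$. Now use \eqref{E:char}.
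\end{proof}

\subsection{Local structure}\label{S:local}
Fix $0\le e\le n$. Put $L=L_e\subseteq W_n$ and $K=L_{e+d}\subseteq W_m$. Let $P\subseteq G_n$ and $Q\subseteq G_m$ be their stabilizers, and let $N$ be the unipotent radical of $P$. Consider the open, $P\times G_m$-stable set
\[X^\circ=\{U\in X:\ C(U)+L=W_n\}.\]
Let $\Omega$ be the space $S(\M_{e,e+d})$, with the action of $\gl_e\times\gl_{e+d}$ twisted by $\zeta_e\otimes(\zeta_e^+)^{-1}$. Let $\Omega_{<j}\subseteq\Omega$ consist of the functions supported on matrices of rank greater than $e-j$.

Below, $S(G_k)$ is the regular representation of $G_k\times G_k$. For a character $\eta$ of $G_k$, its twist by $\eta\otimes\eta^{-1}$ is isomorphic to $S(G_k)$, through multiplication by a character.

\begin{lemma}\label{L:local}
There are isomorphisms of representations of $\gl_e\times G_{n-e}\times G_m$
\[r_e\big(\omega(X^\circ\cap X_{<j})\big)\cong\Ind_Q^{G_m}\big(\Omega_{<j}\otimes S(G_{n-e})\big),\]
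compatible with the inclusions as $j$ varies. For $j=n+1$ this describes $r_e(\omega(X^\circ))$.
\end{lemma}
\begin{proof}
Let $U\in X^\circ$. The kernel $U\cap(L\oplus W_m)$ of $U\sra W_n/L$ has dimension $e+d$. It projects injectively to $W_m$. This is clear in the linear case. In the symplectic case it holds because $U\cap L^\perp=0$, where $L^\perp\subseteq W_n$, and the image is then isotropic. We obtain a $P$-invariant, $G_m$-equivariant map $X^\circ\to G_m/Q$. Let $\Phi$ be its fibre above $K$.

Write $W_n=L\oplus W_{n-e}$ and $W_m=K\oplus W_{n-e}$, with additional summands $L^*$ and $K^*$ in the symplectic case. For $y\in\ho(K,L)=\M_{e,e+d}$ and $z\in G_{n-e}$, let $\Gamma_y$ and $\Gamma_z$ be their graphs. In the linear case put $U(y,z)=\Gamma_y\oplus\Gamma_z$. In the symplectic case put $U(y,z)=\Gamma_y\oplus\Gamma_z\oplus\Gamma_y'$, where $\Gamma_y'\subseteq L^*\oplus K^*$ is the annihilator of $\Gamma_y$. Note that $\Gamma_y'$ projects isomorphically onto $L^*$. The corank of $U(y,z)$ is $e-\mathrm{rk}(y)$. We claim that
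\[N\times\M_{e,e+d}\times G_{n-e}\to\Phi,\qquad(u,y,z)\mapsto uU(y,z),\]
is a homeomorphism. In the linear case this is clear, as $\Phi$ consists of the matrices $\left(\begin{smallmatrix}y&*\\0&z\end{smallmatrix}\right)$ with $z$ invertible.

In the symplectic case, let $U\in\Phi$. The space $U\cap(L^\perp\oplus W_m)$ has dimension $n+m-e=\dim K^\perp$ and projects injectively into $K^\perp$. So it is the graph of a map $\tilde y\colon K^\perp\to L^\perp$, which preserves the forms and sends $K$ to $L$. This map induces $y\colon K\to L$ and an isometry $z\colon K^\perp/K\to L^\perp/L$, which depend only on the $N$-orbit of $U$. Let $N_0\subseteq N$ be the subgroup acting trivially on $L^\perp$, that is, the group of symmetric maps $L^*\to L$. A unique element of $N/N_0=\ho(W_{n-e},L)$ moves $\tilde y$ to $y\oplus z$. After this move $U$ contains $\Gamma=\Gamma_y\oplus\Gamma_z$, and $U/\Gamma$ is a Lagrangian of $\Gamma^\perp/\Gamma=L\oplus\Gamma_y'$ transversal to $L$. The group $N_0$ permutes such Lagrangians simply transitively. So the map is bijective, and its inverse is continuous since each step solves a linear system. This proves the claim.

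We next identify the sections over $\Phi$ with functions, on which $(g,h)\in P\times Q$ acts by translation times a character. In the linear case this character is $\lambda'(\det h)$. In the symplectic case the sequence $0\to K\to U\to W_n/L\to0$ trivializes $\det U$, and the character is $\lambda(\det g|_L)^{-1}\lambda'(\det h|_K)$.

Integration over $N$ identifies the $N$-coinvariants with $S(\M_{e,e+d})\otimes S(G_{n-e})$, and contributes the factor $\delta_P$. The two Levi subgroups act on $(y,z)$ by left and right translation. The unipotent radical of $Q$ fixes $(y,z)$ and commutes with $N$, so it acts trivially on the integrals. Normalizing the Jacquet functor and the induction contributes $\delta_P^{-1/2}\delta_Q^{-1/2}$. By \eqref{E:char}, the total twist on $\gl_e\times\gl_{e+d}$ is $\zeta_e\otimes(\zeta_e^+)^{-1}$. On $G_{n-e}\times G_{n-e}$ it is $\nu^{-e/2}\otimes\nu^{e/2}$ in the linear case and trivial in the symplectic case, so it can be dropped. The assertion about $j$ follows from the formula for the corank.
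\end{proof}

\subsection{Representation theory}
Let $A$ be a representation of a product $H\times H'$, and let $\rho$ be a finite length representation of $H$. The space $\ho_H(A,\rho)^\infty$ of $H'$-smooth morphisms is the contragredient of $(A\otimes\rho^\vee)_H$. Hence its formation commutes with parabolic induction in $H'$, naturally in $A$. Moreover $(S(H)\otimes\rho^\vee)_H\cong\rho^\vee$, so $\ho_H(S(H),\rho)^\infty\cong\rho$. We define the left exact functor
\[D(V)=\ho_{G_n}(\omega(X),V)^\infty.\]

\begin{lemma}\label{L:fourier}
Let $\sigma\in\cZ$ have degree $e$. Then $\Theta:=\ho_{\gl_e}(\Omega,\sigma)^\infty$ is isomorphic to $\sigma\times\chi$.
\end{lemma}
\begin{proof}
The Fourier transform identifies $\Omega$ with $S(\ho(L,K))$. It multiplies the twist by the Jacobian $\nu_e^{e+d}\otimes\nu_{e+d}^{-e}$, so the new twist is $[d+1,d+e]\otimes[1,d+e]^{-1}$.

Stratify $\ho(L,K)$ by the dimension $t$ of the kernel. Sending a map to its kernel shows that, as a representation of $\gl_e$, the space of functions on a stratum has the form $[d+1,d+t]\times V$. For $t>0$ all its $\Ext$-groups to $\sigma$ vanish by Lemma~\ref{L:ext}, since $\sigma$ is low. We may therefore replace $\Omega$ by the space of functions on the injective maps. Sending a map to its image, and using $[1,d+e]\delta_{P_e}^{1/2}=[d+1,d+e]\otimes\chi$, we identify this space with $\Ind_{P_e}^{\gl_{e+d}}(S(\gl_e)\otimes\chi^{-1})$. The lemma follows.
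\end{proof}

Let $\Theta_j\subseteq\Theta$ be the subrepresentation of morphisms which vanish on $\Omega_{<j}$. We can now prove \eqref{E:key}.

\begin{prop}\label{P:key}
Let $\sigma\in\cZ$ have degree $e$, and let $\pi_0\in\irr(G_{n-e})$ be reduced. Then
\[D(\sigma\rtimes\pi_0)\cong\Theta\rtimes\pi_0\cong\sigma\times\chi\rtimes\pi_0.\]
The morphisms which vanish on $\omega(X_{<j})$ correspond to $\Theta_j\rtimes\pi_0$.
\end{prop}
\begin{proof}
Let $Y=X_{<j}$. By Lemma~\ref{L:orbit}, $r_e(\omega(Y\setminus X^\circ))$ has a finite filtration by pieces \eqref{E:geoop} with $\alpha=\zeta_i$ for some $i$ and $(k_2,k_3)\neq(0,0)$. We claim that all $\Ext$-groups from such a piece to $\sigma\otimes\pi_0$ vanish.

If $k_3>0$, then $\alpha_3^\cc=\zeta_{k_3}^{-1}$ is not low, by \eqref{E:sep}. So its cuspidal support occurs in no Jacquet module of $\sigma$. If $k_3=0$, then $\alpha_2=\zeta_{k_2}$ with $k_2>0$. Its cuspidal support does not occur in $r_{k_2}(\pi_0)$, because $\pi_0$ is reduced. In either case Lemma~\ref{L:ext} gives the claim.

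By Frobenius reciprocity, the claim and Lemma~\ref{L:local},
\begin{align*}
\ho_{G_n}(\omega(Y),\sigma\rtimes\pi_0)^\infty&\cong\ho_{\gl_e\times G_{n-e}}\big(r_e(\omega(Y\cap X^\circ)),\sigma\otimes\pi_0\big)^\infty\\
&\cong\ho_{\gl_e}(\Omega_{<j},\sigma)^\infty\rtimes\pi_0.
\end{align*}
For $j=n+1$, together with Lemma~\ref{L:fourier}, this is the first assertion. These isomorphisms commute with restriction from $X$ to $X_{<j}$, and taking kernels gives the second.
\end{proof}

\section{The spectra of \texorpdfstring{$\M_{n,m}$ and $\Sg_{n,m}$}{Mat and SGr}}
Fix $\pi\in\irr(G_n)$ and an embedding $\pi\hra\sigma\rtimes\pi_0$ as in Lemma~\ref{L:split}. Let $e$ be the degree of $\sigma$. Write $\sigma=\zeta_j\times\sigma'$, where $\zeta_j$ is a factor of largest degree, and $j=0$ if $e=0$. Put
\[\Sigma=\chi\rtimes\pi_0,\qquad I=\sigma\rtimes\Sigma.\]
Then $\Sigma$ is reduced, and $D(\pi)\subseteq D(\sigma\rtimes\pi_0)=I$ by Proposition~\ref{P:key}. The next three lemmas show that three subrepresentations of $I$ contain its socle.

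\begin{lemma}\label{L:exist}
We have $\soc(D(\pi))=\soc(I)$. In particular, $\pi$ is a quotient of $S(X)$.
\end{lemma}
\begin{proof}
Suppose that an irreducible $\Pi\subseteq I$ is not contained in $D(\pi)$. By left exactness, $\Pi\hra D(\tilde\pi)$ for a composition factor $\tilde\pi$ of $(\sigma\rtimes\pi_0)/\pi$. Choose $\tilde\pi\hra\tilde\sigma\rtimes\tilde\pi_0$ as in Lemma~\ref{L:split}. Proposition~\ref{P:key} gives $\Pi\hra\tilde\sigma\rtimes(\chi\rtimes\tilde\pi_0)$. By Lemma~\ref{L:J}(2) we get $\tilde\sigma\cong\sigma$, and so $J_\sigma(\tilde\pi)\ne0$. This is impossible, because $J_\sigma(\sigma\rtimes\pi_0)$ is irreducible and $J_\sigma(\pi)\neq0$.
\end{proof}

\begin{lemma}\label{L:explicit}
The integer $j$ is the largest $i$ such that $\pi\hra\zeta_i\rtimes\tau$ for some irreducible $\tau$. For $i=j$ the representation $\tau$ is unique, and $\soc(\zeta_j^+\rtimes\tau)\cong\soc(I)$.
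\end{lemma}
\begin{proof}
The value $i=j$ occurs, since $\pi\hra\zeta_j\rtimes(\sigma'\rtimes\pi_0)$. Conversely, let $\pi\hra\zeta_i\rtimes\tau$, and choose $\tau\hra\sigma''\rtimes\tau_0$ as in Lemma~\ref{L:split}. Then $\pi\hra(\zeta_i\times\sigma'')\rtimes\tau_0$. By Lemma~\ref{L:J}(1) and (2), $\zeta_i\times\sigma''\cong\sigma$ and $\tau_0\cong\pi_0$. Hence $i\le j$. If $i=j$, then $\sigma''\cong\sigma'$, and $\tau\cong\soc(\sigma'\rtimes\pi_0)$ by Lemma~\ref{L:J}(4).

The intervals of the factors of $\sigma'$ are contained in that of $\zeta_j^+$. So (Z1) gives
\[\zeta_j^+\rtimes\tau\hra\zeta_j^+\times\sigma'\rtimes\pi_0\cong\sigma'\times\zeta_j^+\rtimes\pi_0\hra\sigma'\times\zeta_j\times\chi\rtimes\pi_0\cong I.\]
Since $r_{e-j}(\tau)\sra\sigma'\otimes\pi_0$, the piece of $r_e(\zeta_j^+\rtimes\tau)$ with $(k_1,k_2,k_3)=(j,d,0)$ has the quotient $(\zeta_j\times\sigma')\otimes(\chi\rtimes\pi_0)=\sigma\otimes\Sigma$. Now apply Lemma~\ref{L:J}(3).
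\end{proof}

\begin{lemma}\label{L:support}
Every element of $\soc(I)\subseteq D(\sigma\rtimes\pi_0)$ vanishes on $\omega(X_{<j})$.
\end{lemma}
\begin{proof}
We first show that $\Theta_j\ne0$. Restriction to the matrices whose last $j$ rows are zero is a surjection $\Omega/\Omega_{<j}\sra S(\M_{e-j,e+d})$, equivariant for $P_{e-j}\subseteq\gl_e$. The unipotent radical and the block $\gl_j$ fix these matrices, and $r_{e-j}(\zeta_e)=[1-e,-j]\otimes\zeta_j$. Hence $r_{e-j}(\Omega/\Omega_{<j})$ surjects onto $A\otimes\zeta_j$, where $A$ is a twist of the $\gl_{e-j}$-representation $S(\M_{e-j,e+d})$ by a character.

By the linear case of Lemma~\ref{L:exist} for the pair $(e-j,e+d)$, every irreducible representation of $\gl_{e-j}$ is a quotient of $A$. In particular this holds for $\sigma'$. Frobenius reciprocity gives a non-zero morphism $\Omega/\Omega_{<j}\to\sigma'\times\zeta_j\cong\sigma$. So $((\Omega/\Omega_{<j})\otimes\sigma^\vee)_{\gl_e}$ is non-zero, and so is its contragredient $\Theta_j$.

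As $0\ne\Theta_j\subseteq\sigma\times\chi$, we have $r_e(\Theta_j)\sra\sigma\otimes\chi$. The piece of $r_e(\Theta_j\rtimes\pi_0)$ with $(k_1,k_2,k_3)=(e,d,0)$ thus has the quotient $\sigma\otimes\Sigma$. By Lemma~\ref{L:J}(3), $\soc(I)\subseteq\Theta_j\rtimes\pi_0$, and Proposition~\ref{P:key} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $\pi'\in\irr(G_m)$, sending $f$ to the map $v\mapsto(1\otimes v)\circ f$ gives
\begin{equation}\label{E:final}
\ho_{G_n\times G_m}(\omega(X),\pi\otimes\pi')\cong\ho_{G_m}(\pi'^\vee,D(\pi))=\ho_{G_m}(\pi'^\vee,\soc(I)),
\end{equation}
where the equality is Lemma~\ref{L:exist}. By Proposition~\ref{P:socle} and Lemma~\ref{L:J}(4), $\soc(I)$ is multiplicity-free of length at most $\epsilon$. So $X$ is multiplicity-free.

By Lemma~\ref{L:explicit}, the space \eqref{E:final} is non-zero exactly when $\pi'\hra\soc(\zeta_j^+\rtimes\tau)^\vee$. In the symplectic case put $r=j$. Then $\zeta_j=\mu^{-1}\nu_r^{-(d+r)/2}$ and $\zeta_j^+=\mu^{-1}\nu_{d+r}^{-r/2}$. In the linear case put $r=n-j$. Then $\zeta_j=\nu_{n-r}^{r/2}$ and $\zeta_j^+=\nu_{m-r}^{(r+d)/2}$. In both cases Lemma~\ref{L:explicit} shows that $r$ and $\tau$ are those in the definition of $\fT(\pi)$, and that $\tau$ is unique. By \eqref{E:socdual}, $\soc(\zeta_j^+\rtimes\tau)^\vee$ is $\fT(\pi)$ in the symplectic case and $\nu_m^{-d/2}\fT(\pi)$ in the linear case. The factor $\nu_m^{-d/2}$ is precisely the twist between $S(X)$ and $\omega(X)$. This proves the assertions on the spectrum and on $\fT(\pi)$.

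Finally, suppose that $\pi\otimes\pi'$ is a quotient of $\omega(X_i)$. By Lemma~\ref{L:orbit} and Bernstein reciprocity, $r_i(\pi)$ has an irreducible subrepresentation $\zeta_i\otimes\rho$. Thus $\zeta_i\brt\rho\sra\pi$, and $\pi\hra\zeta_i\rtimes\rho$ by \eqref{E:dual}. Lemma~\ref{L:explicit} gives $i\le j$. By \eqref{E:final} and Lemma~\ref{L:support}, every morphism $\omega(X)\to\pi\otimes\pi'$ vanishes on $\omega(X_{<j})$, and hence on $\omega(X_{<i})$. This is the lifting property.
\end{proof}

\end{document}
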